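# The classification of linearly compact simple rigid superalgebras, corrected and completed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarini and Kac gave lists of the simple linearly compact commutative and anti-commutative rigid superalgebras. We show that both lists are incomplete, and we determine the correct ones up to isomorphism. There are eleven commutative superalgebras that are not Jordan. The anti-commutative ones that are not Lie form four series, three one-parameter families and twenty-seven isolated cases.

## Introduction

The simple linearly compact Lie superalgebras are known from [K1], [K2], and the simple linearly compact Jordan superalgebras from [CK2]. Both kinds of product have a property that goes back to Kantor [Ka]. For a superalgebra $(J,\mu)$, let $Str$ be the closed Lie superalgebra generated by the left multiplications. It acts on the space of all products on $J$. One calls $J$ *rigid* if the closed submodule generated by $\mu$ equals $Str\cdot\mu+\mathbb F\mu$.

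The main theorems of [CK] list the simple linearly compact rigid superalgebras: ten commutative ones besides the Jordan superalgebras, and four series and twenty-two anti-commutative exceptions besides the Lie superalgebras. To our knowledge these lists have not been revised (see the survey [Kay]). Our first result is

**Theorem 0.1.** *The simple linearly compact commutative rigid superalgebras that are not Jordan are, up to isomorphism, exactly the eleven pairwise non-isomorphic superalgebras of Section 2.*

Three of them are absent from [CK]. One is the 7-dimensional superalgebra $JH_{0,7}$. Two entries of [CK], $JW_{0,8}$ and $JS^0_{1,8}$, have to be dropped.

The simplest new anti-commutative example is $Ae_1\oplus Ae_2$, where $A=\mathbb F[[x,y,z]]$ and
$$[fe_i,ge_j]=fD_i(g)e_j-gD_j(f)e_i,\qquad D_1=\partial_x,\quad D_2=\partial_y+x\partial_z .$$
It is rigid essentially because of Darboux's theorem on contact forms. Our second result is

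**Theorem 0.2.** *The simple linearly compact anti-commutative rigid superalgebras that are not Lie are, up to isomorphism, exactly the pairwise non-isomorphic superalgebras of Section 3. They form four series, three one-parameter families and twenty-seven isolated cases.*

Ten of the isolated cases are absent from [CK]. So are infinitely many superalgebras attached to $SKO(n,n+1;\beta)$, namely those with $\beta=4/n$, and those with $n=2$, $\beta=2+2/j$, $j$ odd.

The proof starts from the generalized TKK construction of [CK]. After reversing parity in the anti-commutative case, $J$ and $\mu$ generate a graded Lie superalgebra $\mathfrak g=Lie(J,\mu)=\prod_{k\ge-1}\mathfrak g_k$. Here $\mathfrak g_{-1}=J$, $\mu\in\mathfrak g_1$, and the product is $[[\mu,a],b]$. The element $\mu$ is even in the commutative case and odd in the anti-commutative case. From [CK] we take the structural results quoted in Section 4, which leave a short list of graded superalgebras $\mathfrak g$.

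We then determine the possible $\mu$ anew. Each $\mu$ is a germ of a geometric structure, and rigidity is infinitesimal stability in the sense of singularity theory. The method and several normal forms for differential forms are classical [Mar], [Mat], [GT], [Z]. The lists of [CK] omit some gradings and some singular germs, and they include some elements that are not stable.

As in [CK], we work with $Lie(J,\mu)$ linearly compact. This is automatic according to [CK, Proposition 7.2(c)]. We do not re-examine that statement, and the reader may regard it as part of the meaning of "linearly compact" in both theorems. The field $\mathbb F$ is algebraically closed of characteristic 0.

## 1. Preliminaries on gradings

Notation for Lie superalgebras and their gradings follows [CK]. Functions, forms and vector fields are formal, and spans are closed. Formulas written for even elements extend to odd ones by allowing Grassmann coefficients.

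**Algebroid gradings.** Let $A=\mathcal O(p,q)$, with even variables $x,y,z$ and odd variables $\theta_i$, and put $\partial_i=\partial/\partial\theta_i$. Adjoining odd variables $\xi_1,\dots,\xi_r$ of degree 1 grades $W(p,q+r)$ and $S(p,q+r)$. Then $\mathfrak g_{-1}$ is the free $A$-module with basis $e_i=\partial/\partial\xi_i$. Elements of $\mathfrak g_0$ are pairs $(Y,B)\in W(p,q)\ltimes gl_r(A)$, with $\operatorname{tr}B=\operatorname{div}Y$ in case $S$.

An element $\mu\in\mathfrak g_1$ is $\sum\xi_iD_i$ plus terms quadratic in $\xi$. Its *anchor* is the $A$-linear map $\rho(e_i)=D_i$. For $q=0$ we obtain a skew algebroid (cf. [G]), that is, a skew bracket with $[a,fb]=f[a,b]+\rho(a)(f)b$.

In case $S$ with $r=2$, the element $\mu$ is determined by the arbitrary pair $(D_1,D_2)$, and $(Y,B)$ acts by
$$\delta D_i=[Y,D_i]+\textstyle\sum_jB_{ij}D_j.\tag{1.1}$$

**Polyvector fields.** Let $M$ be formal $n$-space, and let $N$ be $M$ or $M\times\{t\ne0\}$. *Weight* means degree of homogeneity in $t$. If $N=M$, we put $t=1$ and ignore weights. Polyvector fields on $N$ are written in the odd variables $\xi_i=\partial_{x_i}$ and $\zeta=t\partial_t$, and carry the Schouten bracket. Let $P_j$ consist of those whose $k$-vector part has weight $j-k$ for all $k$.

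Fix the volume form $v=dx_1\cdots dx_n$, respectively $v=t^c\,d\log t\,dx_1\cdots dx_n$ with $c=n(\beta+1)/2$. Contraction with $v$ turns the de Rham differential into the odd Laplacian $\Delta$, and
$$\Delta(fg)=(\Delta f)g+(-1)^{p(f)}(f\Delta g+\{f,g\}).\tag{1.2}$$
With reversed parity, $HO=P_1/\mathbb F$ and $SHO=\Delta P_2/\mathbb F$ for $N=M$. For the other $N$, $KO=P_1$ and $SKO=\Delta P_2$. The substitution $t=1$, $2\zeta=\sum x_i\xi_i-\tau$ gives the formulas of [CK, §2].

In the *polyvector grading*, $k$-vectors have degree $k-1$. In the *series grading*, $y=x_n$ has degree 1, $\eta=\xi_n$ has degree $-1$, and the other variables have degree 0.

## 2. Examples of commutative rigid superalgebras

Each example is specified by the pair $(\mathfrak g,\mu)$. A star marks those absent from [CK].

**Example 2.1.** Take algebroid gradings with $r=2$. The superalgebra $JW_{0,4}$ is given by $W(0,3)$ and $\mu=\xi_1\partial_\theta+\theta\xi_1\xi_2e_1$. Five more are:

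| $J$ | $\mathfrak g$ | $D_1$ | $D_2$ |
|---|---|---|---|
| $JS_{0,8}$ | $S(0,4)$ | $\partial_1$ | $(1+\theta_1\theta_2)\partial_2$ |
| $JS_{0,16}$ | $S(0,5)$ | $(1+\theta_1\theta_2)\partial_1-\theta_1\theta_2\partial_3$ | $\partial_2-\theta_2\theta_3\partial_3$ |
| $JS_{1,4}$ ★ | $S(1,3)$ | $\partial_\theta$ | $\theta\partial_x$ |
| $JS_{1,8}$ | $S(1,4)$ | $\partial_1+\theta_1\partial_x$ | $\partial_2+\theta_2\partial_x$ |
| $JS'_{1,8}$ ★ | $S(1,4)$ | $\partial_1+\theta_1\theta_2\partial_2$ | $\theta_1\partial_x+x\partial_2$ |

**Example 2.2.** ★ Realize $H(0,6)$ in odd variables $\theta_i$ and conjugate variables $\eta_i$, $i=1,2,3$, giving degree $k-1$ to functions of degree $k$ in $\eta$. Then $JH_{0,7}=\Lambda(3)/\mathbb F$ is given by
$$\mu=\theta_1\theta_2\eta_2\eta_3+\theta_2\theta_3\eta_3\eta_1+(1+\theta_1\theta_2)\eta_1\eta_2 .$$

**Example 2.3.** In $S(2,0)$, the element $x^2\partial_y+y^2\partial_x$ with the principal grading gives $JS_{0,2}$. The element $y\partial_x$, with $\deg y=1$ and $\deg x=0$, gives $JS_{1,1}$.

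**Example 2.4.** Let $S=SHO(3,3)$ or $SKO(2,3;1)$. Give degree $k-1$ to monomials of degree $k$ in $y,\zeta$ and the $\xi_i$ with $i<n$. Put $\Pi=\xi_1\xi_2$, respectively $\Pi=t^{-2}\zeta\xi_1$. Then $\mathfrak g=S+\mathbb F\eta\Pi$ and $\mu=y\xi_1+\eta\Pi$ give $JSHO_{2,2}$ and $JSKO_{1,2}$.

## 3. Examples of anti-commutative rigid superalgebras

**Example 3.1.** Thirteen skew algebroids have rank 2 and $D_1=\partial_x$. Commas separate different examples.

| $\mathfrak g$ | $D_2$ | $[e_1,e_2]$ |
|---|---|---|
| $W(1,2)$ | $0$ | $e_1$, $\ xe_1$ |
| $W(2,2)$ | $\partial_y$ | $(1+y)e_2$, $\ (1+y^2)e_2$ |
| $W(2,2)$ ★ | $x\partial_y$ | $e_1$, $\ ye_1$ |
| $S(2,2)$ | $h\partial_y$ with $h=1+x$, $\ 1+xy$ | $h_ye_1$ |
| $S(2,2)$ ★ | $h\partial_y$ with $h=x$, $\ y+x^2$ | $h_ye_1$ |
| $S(3,2)$ ★ | $\partial_y+x\partial_z$, $\ (1+x)\partial_y-y\partial_z$, $\ x\partial_y-y\partial_z$ | $0$ |

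Two more have rank 3, with $\mathfrak g=S(1,3)$, $D_1=D_2=0$ and $D_3=\partial_x$. Their non-zero basic brackets are
$$[e_1,e_2]=e_3,\qquad\text{respectively}\qquad \bigstar\ \ [e_1,e_2]=e_1+xe_3,\quad [e_2,e_3]=e_3 .$$

**Example 3.2.** Take polyvector gradings, with $k\in\{0,1\}$ and $\Omega=\iota_\mu v$.

- $HO(3,3)$: $\mu=\partial_y\wedge(\partial_x-y^{k+1}\partial_z)$.
- $SHO(4,4)$: $\Omega=(k+y)\,dx\wedge dy+dz\wedge dw$.
- $SKO(3,4;\beta)$, for every $\beta$: $\Omega=h\,ds\wedge dh+t^{c-2}dt\wedge dz$, where $h=t^{c-2}(k+y)$ and $s=t^{3-c}x$. These are two of the three families.
- $KO(2,3)$: $\mu=t^{-1}\big((k+y)\partial_x\wedge\partial_y+\zeta\wedge(\partial_x-\partial_y)\big)$, starred for $k=1$, and ★ $\mu=t^{-1}(\partial_x-y^2\zeta)\wedge\partial_y$.

**Example 3.3.** Take series gradings.

(a) For $HO(n,n)$ and $KO(n,n+1)$, $n\ge2$, let $\mu=ty+t^{-1}y^2\eta\xi_1$.

In the other cases $\mu=ya-\frac12y^2\eta\Delta a$, with $a$ as follows.

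(b) For $SHO(n,n)$ and $SKO(n,n+1;\beta)$, $n\ge3$, let $a=t+t^{-1}(1+x_2)\xi_1\xi_2$. For $SKO(2,3;\beta)$ let $a=t+t^{-1}(1+x_1)\xi_1\zeta$. Every $\beta$ is allowed. Together, (a) and (b) are the four series.

(c) For $SHO(3,3)$ and $SKO(3,4;1)$ there is also $a=t+t^{-1}x_2\xi_1\xi_2$.

(d) For $SKO(2,3;\beta)$ with $\beta\ne0,1$ and $\beta\ne2+1/j$ ($j\in\mathbb Z_{>0}$), there is also $a=t+t^{-1}g\,\xi_1\zeta$. Here $g=x_1+x_1^{j+1}$ if $\beta=2+2/j$ with $j>0$ odd, and $g=x_1$ otherwise. This is the third family.

**Example 3.4.** For $W(1,1)$ with $\deg y=1$, $\deg\theta=0$, let $\mu=y\partial_\theta+y^2\theta\partial_y$. For $H(2,2)$, realized in variables $x,\theta$ with conjugates $y,\eta$ and graded as in Example 2.2 by the degree in $y,\eta$, let $\mu=y\eta+x^k\theta y^2$ with $k=0,1$.

The isolated cases number $15+7+2+3=27$.

## 4. Admissible gradings

Call a homogeneous element $\mu\in\mathfrak g_1$ *stable* if
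$$[\mathfrak g_0,\mu]+\mathbb F\mu=\mathfrak g_1 .$$
This condition has an *even half* and an *odd half*, according to the parity of the elements of $\mathfrak g_0$ used. Let $\mathfrak h$ be the closed subalgebra generated by the elements $L_a=[\mu,a]$, $a\in\mathfrak g_{-1}$. Call $\mu$ *generating* if $\mathfrak h=\mathfrak g_0$, and *admissible* if it is stable and generating.

**Theorem 4.1** ([CK, 6.3–6.5, 7.2, 7.3, 8.12]). *Let $J$ be a simple linearly compact commutative or anti-commutative rigid superalgebra which is not Jordan, respectively not Lie. Then $\mathfrak g=Lie(J,\mu)$ is a simple linearly compact Lie superalgebra $S$, or it is $S+\mathbb F\mu$ with $\mu$ an even outer derivation. Moreover $\mathfrak g_2\ne0$, $\mathfrak g_k=\mathfrak g_1^k$ for $k\ge1$, and $\mu$ is admissible. Conversely, every such pair $(\mathfrak g,\mu)$ comes from such a $J$.*

**Proposition 4.2.** *Up to isomorphism, the graded superalgebra $S$ is one of the following.*

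*(A) Algebroid gradings: $W$ with $r=2$, $p+q\le2$; $S$ with $r=2$, $p+q\le3$; $S$ with $r=3$, $p+q=1$; $W(0,3)$ with $r=3$.*

*(B) The polyvector gradings of $HO(3,3)$, $SHO(4,4)$, $SKO(3,4;\beta)$ and $KO(2,3)$.*

*(C) The series gradings.*

*(D) The gradings of $H(0,6)$ and $H(2,2)$ in Examples 2.2 and 3.4; the principal gradings of $S(2,0)$ and $H(0,5)$; type $(1,0,\dots,0|0,\dots,0)$ for $W(m,n)\ne W(1,0)$ and $S(m,n)$; type $(1,0,\dots|-1,0,\dots)$ for $p(n)$; type $(1|1,0)$ for $S(1,2)$.*

*If $\mathfrak g\ne S$, then $\mathfrak g$ is as in Example 2.4, or it is $S(1,2)+\mathbb F\xi_1\xi_2\partial_x$ with the principal grading.*

**Proof.** The gradings of depth 1 are listed in [CK, Proposition 8.1]. Stability forces $\dim\mathfrak g_1\le\dim\mathfrak g_0+1$, or in infinite dimension the same inequality for sizes without the 1. The gradings that pass this test form the list A)–Z′) in the proof of [CK, Theorem 8.3], to which the last item of (D) must be added. It is also noted there that $\mathfrak g_k=\mathfrak g_1^k$ holds in these gradings, except for $W(1,0)$.

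For the main series the test is easy to repeat. Suppose there are $l$ variables of degree 0 and $r$ of degree 1, of which $h$ are even.

- For $W$, the ranks of $\mathfrak g_0$ and $\mathfrak g_1$ are $l+r^2$ and $r(l+\binom r2+h)$. For $S$, subtract $1$ and $r$.
- For gradings by the degree in the momenta they are $r$ and $\binom r2+h$, where $h$ counts the even momenta. Here $r=k+j$ for $H(2k,2j)$ and $r=k+j+1$ for $K(2k+1,2j)$, while $r=n-1,n,n,n+1$ for $SHO,HO,SKO,KO$.

We have used the following identifications.

- The gradings $(1,0,0|0,1,1)$ of $SHO(3,3)$ and $(1,0|0,1,1)$ of $SKO(2,3;\beta)$, $\beta\neq0$, are isomorphic to series gradings [CK, Remark 8.2 and proof of Theorem 8.10].
- The principal gradings of $W(1,1)$ and $S(1,2)$ are isomorphic to those of type $(1|0)$ and $(1|0,0)$.
- The superalgebra $S(2,1)\cong HO(2,2)\cong SKO(2,3;0)$ has two gradings of growth 1, distinguished by whether $\mathfrak g_0$ is simple. They are the series gradings of $HO(2,2)$ and $SKO(2,3;0)$. The latter is type $(1,0|0)$ of $S(2,1)$.

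The last assertion follows by taking the degrees of the outer derivations listed in [CK1, Proposition 1.8] and [K1, Proposition 5.1.2]. (The derivation $\Delta$ of $HO(n,n)$ has degree $\le0$ in (B) and (C).) □

In each case $\mathfrak g_0$ acts on a formal base with $p$ even coordinates. Let $G$ be the proalgebraic group of rescalings of $\mu$ and of changes of variables corresponding to the even elements of $\mathfrak g_0$ that vanish at the origin. Conjugate elements define isomorphic superalgebras.

A *stratum* is an irreducible, locally closed, $G$-stable set of elements of $\mathfrak g_1$ of one parity, defined by conditions on a finite jet. A *modulus* is a non-constant invariant rational function on a stratum. Two examples will recur: matrices of size $\ge2$ up to conjugation and scalars have a modulus, and so do bilinear forms $B$ in two or three variables up to congruence and scalars, namely $\det B/\det(B+B^t)$.

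**Lemma 4.3** (cf. [Mat] and [CK, Lemma 8.4]).

*(a) If a stratum of codimension $d$ has $r$ independent moduli and $d+r>p$, its closure contains no stable element.*

*(b) A stratum of codimension $p$ contains at most one orbit of stable elements.*

*(c) Suppose the orbit of $\mu$ is a stratum, defined near $\mu$ by $f_1(0)=\dots=f_d(0)=0$, where the $f_i$ are translation-invariant differential expressions in $\mu$. If the $df_i(0)$ are independent, the even half of stability holds.*

**Proof.** The $p$ translations span a complement to $\operatorname{Lie}G$ in $(\mathfrak g_0)_{\bar0}\oplus\mathbb F$. So every jet of a stable element has an orbit of codimension at most $p$. Semicontinuity of orbit dimension gives (a).

In (b), two stable elements have open orbits in every jet space of the stratum, so all their jets are conjugate. The conjugating elements form cosets of algebraic groups, whose inverse limit is non-empty.

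In (c), the translations span a complement to the tangent space of the orbit. □

For an algebroid grading, give integer weights to all variables, positive on the even ones. Suppose $\mu=\mu_0+(\text{terms of positive weight})$, with $\mu_0$ of weight 0. Put $\chi=\sum_k(\dim\mathfrak g_0^k-\dim\mathfrak g_1^k)T^k$, where $k$ is the weight. In case $S$ with $r=2$, let $d_i$ be the weight of $\xi_i$, and let $w$ run over the weights of the variables of $A$. Then $\chi$ is the Poincaré series of $A$ multiplied by
$$(1-T^{d_1}-T^{d_2})\textstyle\sum_wT^{-w}+1+T^{d_1-d_2}+T^{d_2-d_1}.\tag{4.1}$$

**Lemma 4.4.** *(a) If $[\mathfrak g_0,\mu_0]=\mathfrak g_1$, then $\mu$ is stable and conjugate to $\mu_0$.*

*(b) If $\mu$ is stable, all partial sums of the coefficients of $\chi$ are $\ge-1$.*

*(c) If $\mu$ is even and stable, and the odd parts of $\mathfrak g_0^k$ and $\mathfrak g_1^k$ have equal dimension for all $k$, then no non-zero odd element of $\mathfrak g_0$ commutes with $\mu_0$.*

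**Proof.** For (a), remove the higher terms one weight at a time. For (b) and (c), count dimensions modulo weights $>k$. □

**Lemma 4.5.** *Let $F\in\mathbb F[[y,u]]$, where $u=(u_1,\dots,u_l)$ and $l\ge1$, satisfy $F_y(0)=F_{yy}(0)=0$. For any differential operator $P$, the space $(F_y)+P(\mathbb F[[u]])$ has infinite codimension in $\mathbb F[[y,u]]$.*

**Proof.** By Weierstrass division, $\mathbb F[[y,u]]/(F_y)$ is free of rank $\ge2$ over $\mathbb F[[u]]$, or it has infinite dimension modulo $(u)$. Compare dimensions modulo $(u)^k$ as $k\to\infty$. □

## 5. Classification of admissible elements

**Lemma 5.1.** *If $\mu$ is generating in an algebroid grading, then the $D_i$ and their iterated brackets span the tangent space at the origin. The elements of Examples 2.1 and 3.1 are generating.*

**Proof.** The Lie superalgebra generated by an $A$-module of vector fields is an $A$-module. So $\mathfrak h$ projects onto $W(p,q)$ exactly when the spanning condition holds, as it does in the examples. The largest ideal $I$ with $I\,sl_r(A)\subset\mathfrak h$ is then $W(p,q)$-stable, hence $0$ or $A$. We show that $I\neq0$.

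Let $\mu$ be odd, and put $K(a,b)=\rho[a,b]-[\rho a,\rho b]$. This is $A$-bilinear and non-zero in the examples. The Jacobiator is skew in its three arguments, which gives
$$\big([L_{fe},L_{ge}]-L_{[fe,ge]}\big)b=\big(fK(e,b)(g)-gK(e,b)(f)\big)e .$$
For $r=2$ the operators $b\mapsto\det(e,b)e$ span $sl_2$, so $I\supset A\cdot K(e_1,e_2)(A)\ne0$.

For $r=3$ we have $K(e,b)=\det(e,b,\kappa)\partial_x$ with $\rho(\kappa)\ne0$. Let $\mathfrak n$ be the largest $A$-submodule of $sl_3(A)$ contained in $\mathfrak h$. Over the field of fractions, it contains all traceless operators that kill $\kappa$. It is stable under $\mathfrak h$, hence under the operators $L_{xe}-xL_e$, which are $b\mapsto-\rho(b)(x)e$. So it has rank 8, and $I\ne0$.

For even $\mu$ and constant $e$, expanding the brackets gives
$$[L_{fe},L_{ge}]-[L_{fge},L_e]=\pm2(D_1f\,D_2g+D_1g\,D_2f)\det(e,\cdot)e .$$
The values of a symmetric biderivation span an ideal, and this one is non-zero except for $JW_{0,4}$. In that case $L_{\theta e_2}$, $L_{e_1}^2$ and $L_{e_2}$ are, up to sign, $\xi_1e_2$, $\xi_2e_1$ and $\theta\xi_1e_1$. These generate $sl_2(A)$.

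This settles case $S$. In case $W$, map $\mathfrak g_0$ to $W(p,q)\ltimes A$ by projection and divergence. The image of $L_e$ is $A$-linear in $e$, so the image of $\mathfrak h$ is an $A$-module. It is therefore everything, or the graph of an exact form. The second possibility means $\operatorname{div}\mu=\mu(\phi)$ for some $\phi\in A$.

For $[e_1,e_2]=c_1e_1+c_2e_2$ this equation reads $D_1\phi=\operatorname{div}D_1+c_2$ and $D_2\phi=\operatorname{div}D_2-c_1$. It has no solution in the six examples. For $JW_{0,4}$ it has none, since $\operatorname{div}\mu=\pm\theta\xi_2$. □

**Proposition 5.2.** *The odd admissible elements in (A) are, up to conjugation, those of Example 3.1.*

**Proof.** By Lemma 5.1, $q=0$, and $\rho(0)\ne0$ if $p>0$. For $W(0,3)$, the space $\mathfrak g_1$ consists of bilinear forms in three variables, so it has a modulus. Below, strata of codimension $>p$ are discarded by Lemma 4.3(a). When a stratum is shown to be one orbit, stability follows from Lemma 4.3(c).

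*$W(1,2)$.* Arrange $D_1=\partial_x$, $D_2=0$ and $[e_1,e_2]=c_1e_1+c_2e_2$. If $c_1(0)\ne0$, rescale $e_2$ to get $c_1=1$, and then replace $e_1$ by $e_1+c_2e_2$. Otherwise $c_1'(0)\ne0$. Rescale $e_2$ to get $c_2=0$, take $c_1$ as the coordinate, and rescale $e_1$.

*$W(2,2)$ with $\rho(0)$ invertible.* Identify $J$ with the vector fields. The product is $[X,Y]+\vartheta(X)Y-\vartheta(Y)X$ for a 1-form $\vartheta$. The stratum $\vartheta(0)=0$ has codimension 2, and the linear part of $\vartheta$ gives a modulus. So $\vartheta=F\,dx$ with $F(0)\ne0$.

If $F_y(0)\ne0$, we obtain $(1+y)dx$. If $F_y(0)=0\ne F_{yy}(0)$, the Morse lemma with parameter gives $(1+y^2)dx$. In the remaining case, the Lie derivatives of $\vartheta$ lying in $A\,dx$ are $((uF)_x+aF_y)dx$ with $u=u(x)$. Lemma 4.5 excludes stability.

*$W(2,2)$ with $\rho(0)$ of rank 1.* Arrange $D_1=\partial_x$ and $D_2=h\partial_y$, with $h(0)=0$. The stratum $h_x(0)=0$ has codimension 2. On it, $K(0)$ and $d(\det\rho)(0)$ are proportional tensors of the same type, and their ratio $c_1(0)/h_y(0)$ is a modulus. So we may take $h=x$.

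Now $\mu$ is determined by $\rho(J)$ and the meromorphic form
$$\vartheta=-\big((1-xc_2)dx+c_1dy\big)/x=-du/g .$$
Here $u$ is a first integral and $g$ is an equation of the curve $x=0$. At points of the curve, $d(u-g)$ is a unit times $c_1dy$. Also $\rho(J)$ consists of the fields that are annihilated there by $dy$.

If $c_1(0)\ne0$, the coordinates $(g,u-g)$ give $[e_1,e_2]=e_1$. Otherwise $c_{1,y}(0)\ne0$. Then $g$ has a non-degenerate critical point on each line $u=\text{const}$, with critical value $g_0(u)=u+\cdots$. Reparametrize $u$ so that $du/g_0(u)$ becomes $du/u$. Then $u-g=\tilde y^2/2$, and the coordinates $(g,\tilde y)$ give $[e_1,e_2]=ye_1$.

*$S(2,2)$.* By (1.1), $h=\det(D_1,D_2)$ transforms as a function. Together with $\rho(J)$ it determines $\mu$ up to $SL_2(A)$. If $h(0)\ne0$, then $h$ is regular or Morse, which gives $1+x$ or $1+xy$.

If $h(0)=0$, arrange $D_1=\partial_x$ and $D_2=h\partial_y$. Changes of coordinates that preserve the foliation $y=\text{const}$ preserve this form. Either $h_x(0)\ne0$, or $h_x(0)=0\ne h_yh_{xx}(0)$. These cases give $h=x$ and $h=y+x^2$.

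*$S(3,2)$.* Let $v=dx\,dy\,dz$. By (1.1), $\alpha=\iota_{D_2}\iota_{D_1}v$ transforms as a 1-form. It determines $\mu$ up to $SL_2(A)$ if $\alpha(0)\ne0$, or if its coefficients generate the ideal of a smooth curve. Put $\iota_Zv=d\alpha$ and $h=\alpha(Z)$. If $h(0)\neq0$, Darboux's theorem gives the first example, so let $h(0)=0$.

If $Z(0)\ne0$, take $Z$ proportional to $\partial_y$. Then $\alpha=\gamma+dF$, where $\gamma$ involves only $x,z$, and $d\gamma(0)\ne0$, and $h$ is a unit times $F_y$. If moreover $Z(h)(0)\ne0$, we can arrange $F=y^2/2$.

Suppose $\rho(0)$ has rank 2. The stratum $Z(0)=0$ has codimension 3 and a modulus, from the linear part of $Z$. If $Z(h)(0)\neq0$, we get $\alpha=(1+x)dz+y\,dy$.

If $Z(0)\ne0=Z(h)(0)$, use that the fields preserving $d\alpha$ are $X_H+a\partial_y$, with $X_H$ Hamiltonian for $d\gamma$ and $H=H(x,z)$. They change $\alpha$ by $d(\pm H+\alpha(X_H)+aF_y)$. Lemma 4.5 excludes stability.

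Suppose $\rho(0)$ has rank 1. Arrange $D_1=\partial_x$ and $D_2=a\partial_y+b\partial_z$, with $a(0)=b(0)=0$. Outside codimension 4 we may further take $a=x$ up to a unit, and $b_x(0)=0$. Then $Z(h)(0)$ is a non-zero multiple of $b_y(0)$.

If $b_y(0)\ne0$, then $\alpha=\gamma+y\,dy$ vanishes on a smooth curve. So $\gamma=x\,dz$ in suitable coordinates, which is the third example. If $b_y(0)=0$, give $x,y,z,\xi_1,\xi_2$ the weights $1,1,2,1,0$. Then (4.1) equals $T-1$, so $\chi=-1/((1-T)(1-T^2))$. Lemma 4.4(b) excludes stability.

*$S(1,3)$.* Arrange $D_1=D_2=0$ and $D_3=\partial_x$. For cyclic $(i,j,k)$ we have $[e_i,e_j]=\sum_l Q_{kl}e_l$, with $Q$ symmetric. If $Q_{33}(0)\ne0$, straighten the field $Q_{33}\partial_x$ and replace $e_3$ by $[e_1,e_2]$. Then $[e_3,\cdot]$ is a traceless connection on $\ker\rho$, and a flat frame gives the first example.

The stratum $Q_{33}(0)=0$ has at most one stable orbit, by Lemma 4.3(b). Consider the second example. The field $u\partial_x$ and the rescalings change $Q_{33}$ by $u-xu'+\lambda x$, which is arbitrary. The change of frame
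$$\delta e_1=ae_1+be_2,\qquad \delta e_2=fe_1-ae_2,\qquad \delta e_3=w_1e_1+w_2e_2$$
fixes $Q_{33}$. It changes $(Q_{22},Q_{23},Q_{12},Q_{13},Q_{11})$ by
$$(b',\ -b-xw_2,\ a'-w_2,\ -a-xw_1,\ -f'-2w_1).$$
This is arbitrary: solve in order, using the constants of integration of $b$ and $a$. So the second example is stable. □

**Proposition 5.3.** *The even admissible elements in (A) and in $H(0,6)$ are, up to conjugation, those of Examples 2.1 and 2.2.*

**Proof.** The $D_i$ are odd, so $q\ge1$.

*Case $q=1$.* By Lemma 5.1 we may arrange $D_1=\partial_\theta+\theta X_1$ and $D_i=\theta X_i$ for $i>1$. Then $f(x)\theta\xi_1e_2$ commutes with $\mu$ for every $f$. For $W(1,3)$, $S(2,3)$ and $S(0,4)$ with $r=3$, the odd parts of $\mathfrak g_0$ and $\mathfrak g_1$ have equal rank. So the odd half of stability fails.

For $S(0,3)$ we get $\mu=\xi_1\partial_\theta$, and $Ae_2$ is an ideal.

For $W(0,3)$, Lemma 4.3(b) gives uniqueness, and the element of Example 2.1 is stable. The torus, $\xi_1e_2$ and $\xi_2e_1$ give the even half. The elements $\partial_\theta$, $\theta\xi_2e_2$ and $\theta\xi_ie_1$ give the odd half.

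For $S(1,3)$, the subspace $\theta\,sl_2$ changes only the $\theta\partial_\theta$-components of the $D_i$, and changes them arbitrarily. The field $u\partial_\theta+\theta X$ changes their $\partial_x$-components by $(X+uX_1,\,uX_2)$. So the odd half holds exactly when $X_2(0)\ne0$. Such elements form one open orbit: subtract a multiple of $D_2$ from $D_1$, and rescale $\theta$.

*Base $(0|2)$.* A stable orbit is open, so $\rho$ is invertible. For $W(0,4)$, arrange $D_i=\partial_i$. The remaining term of $\mu$ is a $2\times2$ matrix up to conjugation and scalars. Hence no element is stable.

For $S(0,4)$, (1.1) shows that $\det(D_i\theta_j)^{1/2}$ transforms as a Berezin volume form. Its Lie derivatives are all the forms of integral zero. So $\mu$ is stable exactly when its integral is non-zero.

*Base $(0|3)$.* The element of Example 2.2 is the product $D_1D_2$ for $JS_{0,16}$, with $\partial_i$ replaced by $\eta_i$. This product determines the pair up to $SL_2(A)$.

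Let $\alpha_1,\alpha_2,\alpha_3$ be the coefficients of $\eta_2\eta_3,\eta_3\eta_1,\eta_1\eta_2$. A field $Y=\sum Y_j\partial_j$ acts by
$$\delta\alpha_i=Y(\alpha_i)+(-1)^{p(Y)}\textstyle\sum_j(\alpha_j\partial_iY_j-k\alpha_i\partial_jY_j),$$
with $k=1$ for $H(0,6)$ and $k=2$ for $S(0,5)$. Put $(u_1,u_2,u_3)=(\theta_2\theta_3,\theta_3\theta_1,\theta_1\theta_2)$, so that $\alpha=(u_3,u_1,1+u_3)$. Write $E_{ij}$ for $u_j$ placed in component $i$.

For the even half:

- The torus and the rescalings give each of the four terms of $\alpha$. The fields $\theta_1\partial_3$ and $\theta_2\partial_3$ give the other constant terms.
- The fields $\theta_1\theta_2\theta_3\partial_j$ give $E_{31}$, $E_{32}$ and $\sum E_{ii}-kE_{33}$.
- Modulo these, $\theta_3\partial_1$, $\theta_3\partial_2$ and $\theta_2\partial_1$ give $E_{11}$, $E_{12}$ and $E_{23}$.

For the odd half:

- The $\partial_j$ give $(\theta_2,0,\theta_2)$, $(-\theta_1,\theta_3,-\theta_1)$ and $(0,-\theta_2,0)$.
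- The quadratic fields give, as linear parts, all gradients and all $(0,0,*)$. So all linear terms are obtained.
- The fields $\theta_3(\theta_1\partial_1-\theta_2\partial_2)$, $\theta_3\theta_2\partial_1$ and $\theta_3\theta_1\partial_2$ give the three cubic terms.

Thus both elements are stable, and they are unique by Lemma 4.3(b).

For $H(0,6)$ it remains to show that $\mathfrak h=W(0,3)$. Up to sign, the initial terms of $L_{\theta_2}$, $L_{\theta_1\theta_2}$, $L_{\theta_2\theta_3}$, $L_{\theta_1\theta_3}$, $L_{\theta_2}^2$ and $[L_{\theta_1},L_{\theta_2}]$ are
$$\partial_1,\quad\theta_1\partial_1+\theta_2\partial_2,\quad\theta_3\partial_1,\quad\theta_3\partial_2,\quad\theta_2(\partial_1-\partial_3),\quad\theta_2\partial_2-\theta_1\partial_1+\theta_1\partial_3 .$$
The last five generate $gl_3$. Also $L_{\theta_3}=\pm\theta_1\theta_2\partial_2\pm\theta_2\theta_3\partial_1$ generates all quadratic fields under $gl_3$. Hence $\mathfrak h=W(0,3)$.

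*Base $(1|2)$.* Suppose first that $\rho(0)$ is injective. The Levi form is $[D_i,D_j](0)$ modulo $D_1(0),D_2(0)$. It vanishes only in codimension 3.

If it is non-degenerate, give $x,\theta_1,\theta_2,\xi_1,\xi_2$ the weights $2,1,1,1,1$. We can arrange that $\mu_0$ is the element defining $JS_{1,8}$. By (4.1), $\chi=T^{-2}(1+T)^2$. The centralizer of $\mu_0$ consists of contact fields in $K(1,2)$. These have divergence zero, so the trace condition says that their Hamiltonian is independent of $x$. The centralizer therefore has Poincaré series $\chi$. Hence $[\mathfrak g_0,\mu_0]=\mathfrak g_1$, and Lemma 4.4(a) applies.

If the Levi form has rank 1, use the weights $2,1,0,1,0$. We can arrange
$$\mu_0=\xi_1(\partial_1+\theta_1\partial_x)+\xi_2(\partial_2+a\theta_2R),\qquad R=2x\partial_x+\theta_1\partial_1+\xi_1e_1,\quad a\in\mathbb F .$$
Here $\chi=0$. Since $\theta_2$ has weight 0, the hypothesis of Lemma 4.4(c) on dimensions holds. The odd element $\partial_2-a\theta_2R$ commutes with $\mu_0$, so $\mu$ is not stable. This case includes $JS^0_{1,8}$ of [CK].

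The stratum where $\rho(0)$ is not injective has at most one stable orbit. We check $JS'_{1,8}$, using the weights $2,1,3,1,1$. Then $\mu=\mu_0+\mu_2$, where $\mu_0$ has $D_1=\partial_1$ and $D_2=\theta_1\partial_x+x\partial_2$. By (4.1), $\chi=T^{-3}-T^{-1}+1-T^2$.

Let $(Y,B)$ commute with $\mu_0$, and write $Y=u\partial_x+f\partial_1+w\partial_2$. By (1.1), $\partial_1u=\partial_1w=0$, and
$$B_{22}=\partial_2w-u/x+\theta_1w_x/x,\qquad B_{11}=\partial_1f=u_x-\partial_2w+u/x .$$
Moreover $f$ is determined by $u$ and $w$. The trace condition becomes $(xu)_x+\theta_1w_x=0$, so $u=0$ and $w=w(\theta_2)$. The kernel of $\operatorname{ad}\mu_0$ thus has series $T^{-3}+1$, and the cokernel has series $T^{-1}+T^2$.

In weight $-1$, the fields $\partial_1$, $\theta_1\partial_x$, $x\partial_2$ change $D_1$ only by multiples of $\partial_x$. So $[\partial_2,\mu_2]$, which changes $D_1$ by $\pm\theta_1\partial_2$, is not in the image. Since $\partial_2$ commutes with $\mu_0$, neither is $\mu_2$. These two elements therefore span the cokernel.

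Both lie in $[\mathfrak g_0,\mu]+\mathbb F\mu$. The first is $[\partial_2,\mu]$, and the second comes from the weighted Euler field and a rescaling. Hence $\mu$ is stable. □

**Proposition 5.4.** *The admissible elements in (B) are, up to conjugation, those of Example 3.2.*

**Proof.** We treat $SHO(4,4)$, $SKO(3,4;\beta)$ and $HO(3,3)$ together. Identify $HO(3,3)$ with the divergence-free polyvector fields of weight 0 on $M\times\{t\ne0\}$, modulo constants, for $v=dt\,dx\,dy\,dz$.

In all three cases $\mu$ is then a closed 2-form $\Omega=\iota_\mu v$ on a 4-space. The weights $(c,c')$ of $(v,\Omega)$ are $(c,c-1)$ for $SKO$ and $(1,1)$ for $HO$. Put
$$\Omega^2=2hv,\qquad \iota_Zv=dh\wedge\Omega,\qquad \alpha=\iota_\zeta\Omega .$$
Let $\bar Z$ be the projection of $Z$ to $M$. When $t$ is present,
$$\iota_\zeta\iota_Zv=(2c'-c)h\Omega-dh\wedge\alpha.\tag{5.1}$$

*Suppose $\bar Z(0)\ne0$.* Rescale $\mu$ so that $h(0)=k\in\{0,1\}$. The definitions give $Z(h)=0$ and $\iota_Z\Omega=h\,dh$. Choose a homogeneous $s$ with $Z(s)=1$ and $s(0)=0$. Then $\Omega'=\Omega-h\,ds\wedge dh$ is closed of rank 2, and $v=ds\wedge dh\wedge\Omega'$. For $SHO$, write $\Omega'=dz\wedge dw$.

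In the other cases, $\iota_\zeta\Omega'=\alpha+(2c'-c)h^2ds$ at the origin. This is non-zero by (5.1) if $(2c'-c)h(0)=0$. Otherwise it becomes non-zero after adding a first integral of $Z$ to $s$. Then $\Omega'=t^{c'}d\log t\wedge dz$ for a suitable choice of $t$ and $z$. Writing $h=t^{2c'-c}(k+y)$ and $s=t^{2c-3c'}x$ completes the coordinates.

So there are exactly two orbits with $\bar Z(0)\neq0$. They contain the listed elements, and are stable by Lemma 4.3(c).

*Suppose $\bar Z(0)=0$.* Apart from strata of codimension $>p$, and by (5.1), there are five cases. Lemma 4.3(a) excludes each of them. Cases (i)–(iii) concern $HO$ and $SKO$, and cases (iv), (v) concern $SHO$.

(i) $\alpha(0)=0$. The codimension is 3. The symmetric part of the linear term of $\alpha$, together with $\Omega(0)$, is an arbitrary bilinear form in three variables. This gives a modulus.

(ii) $c=2c'$, $h(0)\ne0$ and $(dh\wedge\alpha)(0)=0$. The codimension is 2. Generically $dh\wedge\alpha$ vanishes on a curve in $M$, on which $h$ is a coordinate. At each point of this curve, the restriction of $\alpha$ to the level surface of $h$ vanishes, and its linear part has a modulus $\ell$.

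The values of $\ell$ and $h\,d\ell/dh$ at the origin are independent moduli. To see this, take $h=1+z$ and $\alpha=t(dz+\lambda x\,dy+(\lambda-1)y\,dx)$, with $\lambda(z)$ arbitrary.

(iii) $\alpha(0)\ne0$, $h(0)=0$ and $(dh\wedge\alpha)(0)=0$. The codimension is 3. Generically the surface $\Sigma=\{h=0\}\subset M$ is smooth. The form $\alpha|_\Sigma$ has a non-degenerate zero with closed linear part.

If $c'\ne0$, the Poincaré–Dulac theorem brings the equation $\alpha|_\Sigma=0$ to $dz+c'I(z)\,d\log(y/x)=0$, with $z=xy$. If $c'=0$, then $\alpha=dz$ with $z|_\Sigma=xy$. In that case $\Omega|_\Sigma$ equals $dI(z)\wedge d\log(y/x)$ modulo $dz\wedge d(\,\cdot\,)$, where $I(0)=0$ and $I$ is unique up to sign [V].

In both cases the square of the residue of $dz/I(z)$ is an invariant rational function of a finite jet. To see that it is not constant, take
$$\Omega=t^{c'}d\log t\wedge dz+d\big(t^{c'}F\,(x\,dy-y\,dx)\big),\qquad F=z-\tfrac u2-\tfrac{\lambda u^2}3,\quad u=xy.\tag{5.2}$$
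Then $\Sigma$ is $z=u+\lambda u^2$, and $I=uF|_\Sigma=z^2/2-\lambda z^3/3+\cdots$. The residue is $4\lambda/3$.

(iv) $h(0)\ne0$ and $dh(0)=0$. The codimension is 4. The linear part of $Z$ is an arbitrary element of $sp_4$, and the ratio of its eigenvalues gives a modulus.

(v) $h(0)=0$ and $(dh\wedge\Omega)(0)=0$, with $\Omega(0)\ne0$ and $dh(0)\ne0$. The codimension is 3. Generically $Z$ vanishes on a curve, where its linearization $Z'$ has eigenvalues $a,-a,0,0$. Choose $\mathbf n$ in the generalized kernel with $dh(\mathbf n)=1$. Then $Y=Z'\mathbf n$ is a well-defined vector field on the curve.

Take (5.2) near $t=1$, with $c'=1$, $\lambda=0$ and $v=dt\,dx\,dy\,dz/\phi(t)$. Up to constant factors, $a=t\phi^2$ and $Y=t\phi\,\partial_t$. So the values of $a^2$, $Y(a^2)$ and $Y^2(a^2)$ at the origin are independent. Two moduli remain after rescaling.

*$KO(2,3)$.* Take $v=t^2d\log t\,dx\,dy$ and write $\alpha=\iota_\mu v=t(a\,d\log t+\gamma)$. Define $h$ by $\alpha\wedge d\alpha=hv$. The bivector $\mu$ is the pair $(\alpha,v)$ up to a common unit factor.

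If $h(0)\ne0$, normalize $v=\alpha\wedge d\alpha$, and write $\alpha=d(ta)+t\gamma'$. The stratum $\gamma'(0)=0$ has codimension 2 and a modulus. Otherwise we can arrange $\gamma'=dx$. The contact condition then lets us take $a=k+y$, with $k\in\{0,1\}$.

The stratum $h(0)=a(0)=0$ has codimension 2. On it $\gamma(0)$ and $da(0)$ are proportional, and their ratio is a modulus.

If $h(0)=0\ne a(0)$, then $dh(0)\ne0$. We can arrange $\alpha=t(d\log t+y^2dx)$ and $v=e^\psi t^2d\log t\,dx\,dy$. For any $g(x,y)$, the field
$$(g+\tfrac12yg_y)\partial_x-\tfrac12yg_x\partial_y-\tfrac12y^3g_y\,\zeta$$
preserves $\alpha/t$. It changes $\psi$ by $g_x/2$ plus terms of order at least that of $g$. So $\psi$ can be removed order by order. We obtain the three listed orbits, and they are stable by Lemma 4.3(c).

*Generation.* The subalgebra $\mathfrak h$ contains the fields $L_f$. It also contains their Jacobiators, which are the contractions of $\{\mu,\mu\}$ with $df\wedge dg$.

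For $SHO$ and $SKO$, the trivector $\{\mu,\mu\}$ is dual to a non-zero constant multiple of $dh$. The forms $df\wedge dg$ span the closed 2-forms of weight 2. So $\mathfrak h$ contains every $X\in\mathfrak g_0$ with $X(h)=0$. This uses the Poincaré lemma along the levels of $h$, obtained by integrating in $x,z$ (and $w$). Since $L_f(h)=\pm Z(f)$ is arbitrary, $\mathfrak h=\mathfrak g_0$.

For $HO$ and $KO$, work on the original 3-space. Let $\mathfrak s\subset\mathfrak g_0$ be the subalgebra preserving $v$, so that the divergence identifies $\mathfrak g_0/\mathfrak s$ with the functions on $M$. In the listed forms the Jacobiators span $\mathfrak s$ or $y\mathfrak s$.

In the first case, $\operatorname{div}L_f=\pm(\Delta\mu)(f)$ is non-constant for some $f$, and a non-constant function generates the $\mathfrak s$-module of all functions. In the second case, the initial terms of $\mathfrak h$ include $\partial_y$ and $y\mathfrak s$. Hence they include $\mathfrak s+y\mathfrak s=\mathfrak g_0$. □

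**Proposition 5.5.** *The admissible elements in (C) are, up to conjugation, those of Example 3.3.*

**Proof.** Put $m=n-1$. Let $M,N,P_j,\Delta$ now refer to $x_1,\dots,x_m$, with the same $c$, and let $A=\mathbb F[[x_1,\dots,x_m]]$. The space $\mathfrak g_k$ consists of the elements $y^ka+y^{k+1}\eta b$ with $a\in P_1$ and $b\in P_0$. For $SHO$ and $SKO$ we have $b=-\Delta a/(k+1)$ when $k\ge0$, and $\mathfrak g_{-1}=\eta\Delta P_1$.

Let $\mu=ya+y^2\eta b$. Setting $y=0$ maps $\mathfrak g_0$ onto $P_1$, or onto $P_1/\mathbb F$ if $N=M$. It maps $\mathfrak h$ into the ideal $(a,\{a,a\})$, which is closed under the bracket. If $a$ is not invertible, this ideal is proper. For $N=M$ it is proper even modulo $\mathbb F$, since $\{a,a\}=0$ when $m=1$. So $a$ is an even invertible polyvector, and $\mu$ is odd.

*$HO$ and $KO$.* Using $y\eta P_0$, arrange $a=t$, and take $ty$ as the new $y$. Then $\mu=y+y^2\eta b$ with $b\in P_{-1}$, and stability means $\{P_1,b\}=P_{-1}$. Let $V$ be the vector part of $b$, and $\bar V$ its projection to $M$.

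The stratum $\bar V(0)=0$ has codimension $m$. The trace of the linear part of $\bar V$ is a modulus on it; for $KO$, divide by the $\zeta$-component of $V(0)$.

If $\bar V(0)\ne0$, arrange $V=t^{-2}\xi_1$. The operator $\{\cdot,V\}$ is surjective. So $\mu$ is stable, and the higher terms of $b$ can be removed.

For generation, note that $L_{\eta u}=\pm u\pm2y\eta Vu$ for $u\in P_1$. Subtract from $[L_{\eta u},L_{\eta t}]$ the generator with the same value at $y=0$. What remains is $y\eta(\pm2t^{-1}\partial_{x_1}u+\cdots)$, where the dots involve no $x$-derivatives. These elements fill $y\eta P_0$, so $\mathfrak h=\mathfrak g_0$.

*$SHO$ and $SKO$.* Put $s=1/a$ and $\nu=\Delta s/s$, and define
$$\delta f=s^{-1}\Delta(sf),\qquad \Theta f=\delta f-\nu f .$$
By (1.2), the element of $\mathfrak g_0$ given by $f\in P_1$ changes $s$ by $\pm s\Theta f$. Thus $\iota_sv$ transforms as a differential form, and stability means $\Theta P_1+\mathbb F=P_0$. From $\Delta^2=0$ and (1.2) we get (cf. [KV])
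$$\Theta^2=\{\nu,\cdot\},\qquad \delta(fg)=(\delta f)g+(-1)^{p(f)}(f\,\delta g+\{f,g\})-\nu fg.\tag{5.3}$$
Write $s=s_0+s_2+\cdots$ by polyvector degree. The vector part $V=\Delta s_2/s_0$ of $\nu$ preserves the volume form $s_0v$.

Suppose $\bar V(0)\ne0$. Then $\{\nu,\cdot\}$ is surjective, so $\mu$ is stable by (5.3). After a rescaling we can arrange $V=t^{-2}\xi_1$ and $s_0=t^{-1}$. Trivectors change $\iota_{s_2}v$ by an arbitrary exact form.

Every even element of $P_0$ of degree $\ge4$ is $\Theta f$, where $f=\Theta g$ with $g$ of degree $\ge4$, so $f$ has degree $\ge3$. Hence the subgroup fixing $s_0$ and $s_2$ has only open orbits on the space of higher terms, and is transitive there.

It remains to consider $\iota_{s_2}v$ modulo exact forms. Its differential is fixed, its degree is $\dim N-2$, and its weight is $c-3$. The relevant cohomology vanishes except in three cases.

- For $SHO(3,3)$ the form is $k+x_2$, up to sign.
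- For $SKO(3,4;1)$ it is $(k+x_2)\,d\log t$, up to sign.
- For $SKO(2,3;2)$ the field $\bar V$ vanishes identically, so this case does not arise here.

In the first two cases $k$ can be rescaled to $0$ or $1$. The condition $k=0$ is invariant and defines an orbit of codimension 1.

Suppose $\bar V(0)=0$ and $m\ge2$. This stratum has codimension $m$. The eigenvalues of the linear part of $\bar V$ give a modulus, together with the $\zeta$-component of $V(0)$ for $SKO$.

Suppose $\bar V(0)=0$ and $m=1$. Write $\iota_sv=t^\beta\phi(x)\,d\log t\,dx+t^{\beta-2}g(x)$. The hypothesis says that $g(0)=0$ or $\beta=2$. The odd half of stability requires the forms
$$t^{\beta-2}g\,d(tu)+d(t^{\beta-1}u_1),\qquad u,u_1\in A,$$
to exhaust the 1-forms of weight $\beta-1$. This fails for $\beta=1$. For $\beta\ne1$, apply $d$: it holds exactly when $u\mapsto(\beta-2)gu'-g'u$ is surjective. That means $g'(0)\ne0$ and $\beta\ne2+1/j$ for all $j>0$.

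If $\beta=2$ and $g(0)\ne0$, we get the single open orbit with $\phi=1$, $g=1+x$. The stratum $g(0)=0$ has at most one stable orbit. At $\phi=1$, $g=x$, the field $u\partial_x+u_1\zeta$ changes $(\phi,g)$ by
$$(u'+\beta u_1,\ u+(\beta-2)xu_1).$$
On the span of $(x^{j+1},0)$ and $(0,x^j)$ this map has determinant $j(\beta-2)-2$. So it is surjective unless $\beta=2+2/j$.

In that case the cokernel is spanned by $(0,x^{j+1})$. Take instead $g=x+x^{j+1}$. Then $x\partial_x$, combined with a rescaling, gives $(0,jx^{j+1})$, so the even half holds. For even $j$ the odd half has already failed.

*Generation for $SHO$ and $SKO$.* Regard $\mathfrak h$ as a subalgebra of $P_1$. It contains $K=a\Delta P_1=\delta P_2$. By (5.3) it contains $\nu K\cdot K$.

Now $K\cdot K\supset a^2A\,\Delta P_1$. The space $A\,\Delta P_1$ contains every polyvector in $P_0$ whose dual form is divisible by some $dx_i$. If $\bar V(0)\ne0$, this gives $\nu A\,\Delta P_1=\nu P_0$. The same holds if $m=1$ and $\beta\ne0$, since then all 1-forms occur. So $\mathfrak h\supset\nu P_2$.

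For $k\in K$ and $g\in P_2$ we have $\{k,\nu g\}\equiv\{k,\nu\}g$ modulo $\nu P_2$. Since $V(0)\ne0$ on $N$, some $k\in aA$ makes $\{k,\nu\}$ invertible. Hence $\mathfrak h=P_1$.

Finally let $m=1$ and $\beta=0$. This graded superalgebra is $S(2,1)$ of type $(1,0|0)$. The next proof shows, independently, that it gives at most one superalgebra. So the orbit with $g(0)=0$ is not generating. □

**Proposition 5.6.** *The other cases of Proposition 4.2 give exactly Examples 2.3, 2.4 and 3.4, and the superalgebra already found for $SKO(2,3;0)$.*

**Proof.** *Type $(1,0,\dots,0|0,\dots,0)$.* Write $\mu=yD+ay^2\partial_y$, where $y$ has degree 1. The projection of $\mathfrak h$ to the base lies in $AD$ if $D$ is even, and in $AD+AD^2$ if $D$ is odd. So there are three possibilities: the base is $(1|0)$ with $D(0)\ne0$; it is $(1|1)$ with $D,D^2$ a frame; or it is $(0|1)$.

In the first two, $D$ is surjective. So we can remove $a$ by rescaling $y$, and then bring $D$ to $\partial_x$ or $\partial_\theta+\theta\partial_x$. The resulting $\mu$ has divergence zero. Hence $W(2,0)$ and $W(2,1)$ have no generating elements, and $S(2,0)$ and $S(2,1)$ give at most one superalgebra each.

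For $S(2,0)$, the element $y\partial_x$ is admissible: $\mathfrak g_0\cong W(1,0)$ is spanned by the $L_f$, and $u\partial_x$ changes $D$ by $-2u'\partial_x$.

For $W(1,1)$, uniqueness follows from Lemma 4.3(b). For the listed element, the torus gives the even half of stability, and $\partial_\theta$, $y\theta\partial_y$ give the odd half. The fields $\partial_\theta+2y\theta\partial_y$ and $y\partial_y+\theta\partial_\theta$, which are the $L_a$ up to sign, generate $\mathfrak g_0$.

*Small cases.* For $S(2,0)$ with the principal grading, $\mathfrak g_1$ is the space of binary cubics. Its open orbit is generating. For $H(0,5)$, $\mathfrak g_1$ is the adjoint module of $so_5$, which has a modulus.

For $p(n)$, we have $\mu=x_1l$ with $l$ linear in the other variables. Modulo $x_1\xi_1$, the subalgebra $\mathfrak h$ lies in the ideal $(l)$, so it is proper. For $S(1,2)$ of type $(1|1,0)$, the grading is inner, $\dim\mathfrak g_0=7$ and $\dim\mathfrak g_1=8$.

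An odd element of $H(0,6)_1$, or an even element of $H(2,2)_1$, has all $L_f$ vanishing in the odd directions at the origin. It is therefore not generating.

*$H(2,2)$.* An odd element is $\mu=by\eta+a\theta y^2$ with $a,b\in\mathbb F[[x]]$. Generation requires $b(0)\ne0$, so we arrange $b=1$. Then $a$ transforms as the coefficient of $\partial_x^3$. Outside codimension 2 it can be brought to $1$ or $x$, and Lemma 4.3(c) gives the even half of stability.

The odd elements $u\eta+w\theta y$ give $(ua+w)y^2+(2au'-w')\theta\eta y$. So the odd half is the surjectivity of $u\mapsto3au'+a'u$, which holds in both cases.

The subalgebra $\mathfrak h$ contains $y$, $xy-\theta\eta$ and all $u(\eta+2a\theta y)$. The second element separates the two summands of the third. So $\mathfrak h$ contains the odd part of $W(1,1)$, which generates it.

*Outer derivations.* For $S(1,2)$, the even part of $S_1$ consists of $2\times2$ matrices, which gives a modulus.

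In Example 2.4, an even element of $\mathfrak g_1$ is $yV-\frac12y^2\eta\Delta V+\lambda\eta\Pi$. Here $V$ is a vector field of weight 0 on the 2-dimensional space $N$ of the previous proof, and $V\otimes v^{-1}$ transforms as a tensor. We need $\lambda\ne0$, and rescale it to 1.

If $\bar V(0)=0$, the eigenvalues of the linear part give a modulus (for $SKO$, compare with the $\zeta$-component). Otherwise a first integral of $V$, followed by a change of $x_1$, gives $V=\xi_1$. This is an open orbit.

The odd part of $\mathfrak g_0$ is spanned by $yu$ and $\eta X_f$, where $X_f=\{\Pi,f\}$ and $u,f$ are functions of weight 1. An odd element of $\mathfrak g_1$ is determined by its coefficients of $y^2$ and $\Pi$. Bracketing $yu$ and $\eta X_f$ with $\mu$ gives the coefficients $(\pm V(u),\pm u)$ and $(0,\pm V(f))$. So $\mu$ is stable.

The subalgebra $\mathfrak h$ contains $x_1\xi_1-y\eta$ and all $\pm yV(f)\pm\eta X_f$. The first element separates the two summands of the second. So $\mathfrak h$ contains the odd part of $\mathfrak g_0$, which generates $\mathfrak g_0$. □

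## 6. Proofs of Theorems 0.1 and 0.2

By Theorem 4.1 and Proposition 4.2, the superalgebras in question are those defined by admissible elements in the cases (A)–(D) and in the three outer extensions. Propositions 5.2–5.6 show that these are exactly the examples of Sections 2 and 3.

An isomorphism of superalgebras induces a graded isomorphism of the corresponding $Lie(J,\mu)$. The graded Lie superalgebras named in the examples are pairwise non-isomorphic. This follows from [K1], [K2] and the identifications in Proposition 4.2. For the series gradings of $SKO(2,3;\beta)$, the parameter is recovered as in [CK, Remark 8.2].

Fix one such $\mathfrak g$. The even elements of $\mathfrak g_0$ that vanish at the origin are the exponentiable ones, so every graded automorphism preserves them. We therefore have two isomorphism invariants: the codimension $d$ of the orbit of $\mu$, and the dimension of the space of values of the even $L_a$ at the origin.

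For $S(3,2)$ the three examples have $d=0,1,2$. For $W(2,2)$, $S(2,2)$ and $KO(2,3)$, the values of $d$ are:

| $\mathfrak g$ | second invariant 2 | second invariant 1 |
|---|---|---|
| $W(2,2)$ | $0,\ 1$ | $1,\ 2$ |
| $S(2,2)$ | $0,\ 2$ | $1,\ 2$ |
| $KO(2,3)$ | $0,\ 1$ | $1$ |

In every other case there are at most two examples, and if there are two, they have $d=0$ and $d=1$. So the listed superalgebras are pairwise non-isomorphic. □
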